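\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{accents}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bivec}[1]{\accentset{\leftrightarrow}{#1}}
\newcommand{\dc}{\vec{\chi}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}


\title{Disjoint isomorphic subdivisions in digraphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every digraph $F$ and every integer $t$, every digraph of sufficiently large dichromatic number contains $t$ vertex-disjoint isomorphic subdivisions of $F$. The path lengths can be required to satisfy given congruences, or to differ between the copies by given amounts. In particular, large dichromatic number forces $t$ disjoint directed cycles of the same length. Large minimum out-degree and large strong connectivity are both known not to do so.

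We also show that the directed analogue of the Liu--Montgomery theorem on balanced subdivisions is false. Large dichromatic number forces a balanced subdivision of a bioriented graph if and only if that graph has maximum degree at most one.
\end{abstract}

\section{Introduction}

For a digraph $F$ and a function $\lambda\colon A(F)\to\mathbb{N}=\{1,2,\ldots\}$, let $F(\lambda)$ be the \emph{subdivision} of $F$ in which each arc $e=(u,v)$ is replaced by a directed path of length $\lambda(e)$ from $u$ to $v$. These \emph{subdivision paths} are internally disjoint from each other and from the vertices of $F$, which are called \emph{branch vertices}. The subdivision is \emph{balanced} if $\lambda$ is constant. We use the same terms for undirected graphs.

How much control over $\lambda$ does a colouring hypothesis give? Thomassen~\cite{thomassenmod} showed in 1983 that in graphs of large chromatic number one can prescribe the residue of every path length. For digraphs the appropriate parameter is the \emph{dichromatic number} $\dc(D)$, the least number of colours in a vertex colouring of $D$ with no monochromatic directed cycle~\cite{neumannlara}. Aboulker et al.~\cite{aboulker} proved that large dichromatic number forces a subdivision of any fixed digraph, and Steiner found a common generalization of the two results.

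\begin{theorem}[Steiner~\cite{steiner}]\label{thm:steiner}
Given a digraph $F$ and integers $r_e$ and $q_e\ge2$ for $e\in A(F)$, there is an $N$ such that every digraph $D$ with $\dc(D)\ge N$ contains some $F(\lambda)$ with $\lambda(e)\equiv r_e \pmod{q_e}$ for all $e$.
\end{theorem}

Kwon and Lian~\cite{kwonlian} extended this to congruences involving prescribed sets of arcs. Congruences, however, cannot make two lengths \emph{equal}. For undirected graphs, equal lengths have been studied for forty years. Large minimum degree forces $t$ disjoint cycles of the same length~\cite{haggkvist,egawa}. Verstra\"ete~\cite{verstraete} asked for the density that forces disjoint isomorphic subdivisions of a clique, and Thomassen~\cite{thomassenbal} conjectured that large average degree forces a balanced one. Liu and Montgomery~\cite{liumontgomery} proved Thomassen's conjecture using sublinear expanders. Gil Fern\'andez et al.~\cite{gilfernandez} then obtained the optimal order of magnitude for both problems.

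For digraphs, the known results on equal lengths are negative already for cycles. Thomassen~\cite{thomassendisjoint} conjectured that large minimum out-degree forces $t$ disjoint directed cycles of the same length. Alon~\cite{alon} disproved this for $t=2$, and Steiner~\cite{steinercycles} showed that large strong connectivity does not suffice either. (Disjoint cycles of \emph{distinct} lengths are forced by large out-degree~\cite{albrechtsen}.) For the dichromatic number we know of no earlier answer, even for two cycles. Our main result gives a positive one for subdivisions of every digraph.

\begin{theorem}\label{thm:main}
For every digraph $F$ and all integers $t\ge1$ and $s\ge0$ there is an $N$ with the following property. If $\dc(D)\ge N$, then there is a function $\lambda\colon A(F)\to\mathbb{N}$ such that, for every choice of $\mu_1,\ldots,\mu_t\colon A(F)\to\{0,\ldots,s\}$, the digraph $D$ contains pairwise vertex-disjoint copies of
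\[
F(\lambda+\mu_1),\ \ldots,\ F(\lambda+\mu_t).
\]
\end{theorem}

Take $s=\max_e q_e$ and $\mu_1=\cdots=\mu_t$. We see that the subdivision in Theorem~\ref{thm:steiner} can be found $t$ times over, disjointly and with identical path lengths. Taking $F$ to be a directed triangle and adjusting one of its arcs gives the following.

\begin{corollary}\label{cor:cycles}
For all integers $r$, $q\ge1$ and $d_1,\ldots,d_t\ge0$ there is an $N$ such that every digraph $D$ with $\dc(D)\ge N$ contains vertex-disjoint directed cycles of lengths $\ell+d_1,\ldots,\ell+d_t$, for some $\ell\ge 3$ with $\ell\equiv r\pmod q$.
\end{corollary}

Both statements also hold for undirected graphs of large chromatic number. To see this, orient $F$ arbitrarily and replace the host graph $G$ by its \emph{biorientation} $\bivec{G}$, which has two opposite arcs for every edge and satisfies $\dc(\bivec{G})=\chi(G)$. For example, large chromatic number forces $t$ disjoint odd cycles of the same length, and $t$ disjoint cycles of consecutive lengths. Bipartite graphs show that no degree condition implies these conclusions. We have not found them in the literature.

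In undirected graphs, disjoint isomorphic subdivisions can be extracted from one large balanced subdivision. One might hope to prove Theorem~\ref{thm:main} in the same way, with $\lambda$ constant. Our second result shows that this is impossible: the values of $\lambda$ cannot even be bounded in terms of each other.

\begin{theorem}\label{thm:unbalanced}
Let $F$ be a strongly connected digraph with at least one arc such that $F-e$ contains a directed cycle for every arc $e$. Let $f\colon\mathbb{N}\to\mathbb{N}$ be non-decreasing. For every $k$ there is a digraph $D$ with $\dc(D)\ge k$ in which every copy of a subdivision $F(\lambda)$ satisfies $\max\lambda>f(\min\lambda)$.
\end{theorem}

Together, the two theorems settle the directed version of Thomassen's problem on balanced subdivisions for all bioriented graphs.

\begin{corollary}\label{cor:bioriented}
Let $G$ be a graph. Every digraph of sufficiently large dichromatic number contains a balanced subdivision of $\bivec{G}$ if and only if $G$ has maximum degree at most one.
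\end{corollary}

Indeed, if $G$ has a vertex of degree at least two, then $\bivec{G}$ contains a bioriented path on three vertices, to which Theorem~\ref{thm:unbalanced} applies with $f(\ell)=\ell$. Otherwise, a balanced subdivision of $\bivec{G}$ is contained in any $v(G)$ disjoint directed cycles of the same even length, and Corollary~\ref{cor:cycles} provides these.

We derive Theorem~\ref{thm:main} from a dichotomy: either all path lengths can be prescribed freely in a polynomially long range, or one subdivision is repeated polynomially often. Write $\|\lambda\|:=\max_e\lambda(e)$. Call a digraph \emph{$(F,s)$-flexible at $\lambda$} if it contains $F(\lambda+\mu)$ for every $\mu\colon A(F)\to\{0,\ldots,s\}$.

\begin{theorem}\label{thm:dichotomy}
Let $F$ and $H$ be digraphs, each with at least one arc, and let $s\ge0$ and $K\ge1$ be integers. There is an $N$ such that every digraph $D$ with $\dc(D)\ge N$ satisfies at least one of the following.
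\begin{enumerate}[(i)]
\item For some integer $\ell\ge K$, the digraph $D$ contains $H(\lambda)$ for every $\lambda\colon A(H)\to\{\ell,\ldots,\ell^K\}$.
\item For some $\lambda\colon A(F)\to\mathbb{N}$, the digraph $D$ contains $(\|\lambda\|+1)^K$ pairwise vertex-disjoint subdigraphs, each of which is $(F,s)$-flexible at $\lambda$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:unbalanced}, outcome (ii) cannot be omitted. The proof is elementary, and we make no attempt to optimize $N$.

We leave two natural questions open. First, does large dichromatic number force a balanced subdivision of every acyclic digraph? Second, does it force directed cycles of all lengths in some interval $[\ell,2\ell]$, in analogy with the results on cycle lengths in~\cite{liumontgomery}? Theorem~\ref{thm:dichotomy} answers both only for host digraphs in which (ii) fails.

\medskip

\paragraph{\textbf{Terminology and notation.}} Digraphs are finite and have no loops or parallel arcs; two opposite arcs are allowed. We write $v(D)$ and $a(D)$ for the numbers of vertices and arcs. From now on, all paths, cycles and walks are directed, and $\len(P)$ is the number of arcs of $P$. For $X\subseteq V(D)$ we abbreviate $\dc(D[X])$ to $\dc(X)$, with $\dc(\emptyset)=0$. A \emph{strong component of $X$} is the vertex set of a strong component of $D[X]$. The length of a shortest path from $x$ to $y$ in $D$ is $\dist_D(x,y)$, which may be infinite. For non-empty $Y\subseteq V(D)$ we put
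\[
\diam_D(Y):=\max_{x,y\in Y}\dist_D(x,y).
\]
The paths realizing these distances may leave $Y$. A \emph{ranking} of $D$ is an injective map $\iota\colon V(D)\to\mathbb{N}$, and $\iota(Y):=\min_{y\in Y}\iota(y)$ is the \emph{rank} of $Y$. Logarithms are to base $2$.

\section{Proof of Theorem~\ref{thm:main}}

Aboulker et al.~\cite{aboulker} construct subdivision paths from nested BFS layerings. Steiner~\cite{steiner} observed that a path inside a layer allows one to adjust their lengths. We use both ideas. If the innermost layer contains a path much longer than the depths of all the layerings, they give complete control over the lengths. The difficulty is that these depths can be arbitrarily large.

To deal with this, we rank the vertices so that those lying in small subdivisions come first. If outcome (ii) of Theorem~\ref{thm:dichotomy} fails, then a set of large rank contains only large subdivisions, and so it has a long path whenever its dichromatic number is large. The main step, Lemma~\ref{lemma:key}, finds a set of large dichromatic number whose diameter is tiny compared with its rank.

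The dichromatic number is subadditive under partitions of the vertex set, and it is attained on a strong component. This gives the first part of the next lemma. The second part follows from the Gallai--Roy theorem, because $\dc(D)$ is at most the chromatic number of the underlying graph.

\begin{lemma}\label{lemma:basic}
If a non-empty set $X\subseteq V(D)$ is partitioned into $k$ classes, then some class has a strong component $Y$ with $\dc(Y)\ge\dc(X)/k$. Moreover, $D[X]$ contains a path on $\dc(X)$ vertices.
\end{lemma}

We begin with the construction of subdivisions. For $Y\subseteq X\subseteq V(D)$, say that $Y$ is \emph{$\rho$-centred in $X$} if there are a vertex $z\in X\setminus Y$ and integers $d^+,d^-\le\rho$ such that
\[
\dist_{D[X]}(z,y)=d^+\quad\text{and}\quad\dist_{D[X]}(y,z)=d^-\qquad\text{for all }y\in Y.
\]
The following is a variant of Lemma~30 in~\cite{aboulker}.

\begin{lemma}\label{lemma:centre}
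Let $Y\subseteq X\subseteq V(D)$ satisfy $\dc(Y)>4$ and $\diam_{D[X]}(Y)\le\rho<\infty$. Then some $Y'\subseteq Y$ with $\dc(Y')\ge\dc(Y)/4$ is $\rho$-centred in $X$.
\end{lemma}
\begin{proof}
Fix $z\in Y$. Partition $Y$ into four classes according to the parities of the distances from $z$ and to $z$ in $D[X]$. Along an arc, the distance from $z$ grows by at most one, so it cannot grow along an arc within a class. Similarly, the distance to $z$ cannot drop along such an arc. Hence both distances are constant on each strong component of each class.

By Lemma~\ref{lemma:basic}, one such component $Y'$ has $\dc(Y')\ge\dc(Y)/4>1$. It has at least two vertices, all at the same distance from $z$. Thus $z\notin Y'$.
\end{proof}

\begin{lemma}\label{lemma:link}
Let $H$ be a digraph with $m\ge1$ arcs, and let $s\ge0$ be an integer. Suppose that $V(D)\supseteq X_0\supseteq X_1\supseteq\cdots\supseteq X_{3m}$, where each $X_j$ with $j\ge1$ is $\rho$-centred in $X_{j-1}$. Suppose also that $D[X_{3m}]$ contains a path on $v(H)+m(s+1)$ vertices. Then $D$ is $(H,s)$-flexible at some $\lambda$ with $\|\lambda\|\le5\rho$.
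\end{lemma}
\begin{proof}
Let $z_j,d_j^+,d_j^-$ witness that $X_j$ is $\rho$-centred in $X_{j-1}$. A shortest path in $D[X_{j-1}]$ from $z_j$ to a vertex of $X_j$ meets $X_j$ only in its last vertex. A shortest path from a vertex of $X_j$ to $z_j$ meets $X_j$ only in its first vertex. Joining two such paths and removing any closed subwalks, we obtain:
\begin{itemize}
\item[$(\ast)$] For any distinct $x,y\in X_j$ there is a path from $x$ to $y$ of length at most $2\rho$ whose internal vertices lie in $X_{j-1}\setminus X_j$.
\end{itemize}

Cut the given path into single vertices $b_u$, for $u\in V(H)$, and paths $P_1,\ldots,P_m$ on $s+1$ vertices each, all pairwise disjoint. Let $e_1,\ldots,e_m$ be the arcs of $H$, and consider $e_i=(u,v)$. By $(\ast)$ with $j=3i-2$, fix a path $R_i$ from $b_u$ to $z_{3i}$. By $(\ast)$ with $j=3i-1$, fix a path $R_i'$ from the last vertex of $P_i$ to $b_v$. Put
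\[
\lambda(e_i):=\len(R_i)+d_{3i}^++\len(R_i')\le5\rho.
\]

Now let $\mu\colon A(H)\to\{0,\ldots,s\}$ be given. Let $P_i'$ be the terminal segment of $P_i$ of length $\mu(e_i)$. Let $Q_i$ be a shortest path in $D[X_{3i-1}]$ from $z_{3i}$ to the first vertex of $P_i'$. The concatenation $R_iQ_iP_i'R_i'$ leads from $b_u$ to $b_v$ and has length $\lambda(e_i)+\mu(e_i)$.

The internal vertices of $R_i$ lie in $X_{3i-3}\setminus X_{3i-2}$, and those of $R_i'$ lie in $X_{3i-2}\setminus X_{3i-1}$. All vertices of $Q_i$ but the last lie in $X_{3i-1}\setminus X_{3i}$. As $i$ varies, these $3m$ sets are disjoint from each other and from $X_{3m}$. Hence the $m$ concatenations are paths, and together with the vertices $b_u$ they form a copy of $H(\lambda+\mu)$.
\end{proof}

The case $t=1$ of Theorem~\ref{thm:main}, which is implicit in~\cite{steiner}, follows at once.

\begin{corollary}\label{cor:flexible}
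Let $F$ have $m\ge1$ arcs, and let $s\ge0$. Every digraph $D$ with $\dc(D)\ge4^{3m}\bigl(v(F)+m(s+1)\bigr)$ is $(F,s)$-flexible at some $\lambda$.
\end{corollary}
\begin{proof}
Put $X_0:=V(D)$ and $\rho:=v(D)$. For $j=1,\ldots,3m$, obtain $X_j$ by applying Lemma~\ref{lemma:centre}, with $X=X_{j-1}$, to a strong component of $X_{j-1}$ of maximum dichromatic number. Then $\dc(X_{3m})\ge v(F)+m(s+1)$, and Lemmas~\ref{lemma:basic} and~\ref{lemma:link} apply.
\end{proof}

We turn to sets of small diameter. The next lemma uses the standard ball-growing argument, as in Linial and Saks~\cite{linialsaks} and, for digraphs, Seymour~\cite{seymour} and Bernstein, Nanongkai and Wulff-Nilsen~\cite{bernstein}. We include the proof for completeness.

\begin{lemma}\label{lemma:carve}
For every $\eps>0$ there is a $C$ such that every digraph $D$ on $n\ge1$ vertices has a non-empty set $Y\subseteq V(D)$ with $\dc(Y)\ge\dc(D)/C$ and $\diam_D(Y)\le Cn^{\eps}$.
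\end{lemma}
\begin{proof}
We may assume that $n\ge2$. Put $\delta:=n^{-\eps/2}/\log n\le1$, and let $\rho$ be the least integer with $(1+\delta)^\rho>n$. Since $(1+\delta)^{1/\delta}\ge2$, we have $\rho\le1+n^{\eps/2}\log^2n$.

We claim that every non-empty $U\subseteq V(D)$ has a subset $R$ with $|R|\le\delta|U|\log|U|$ such that all strong components $Y$ of $U\setminus R$ satisfy $\diam_D(Y)\le2\rho$. We use induction on $|U|$. If $\diam_{D[U]}(U)\le2\rho$, take $R=\emptyset$. Otherwise choose $x,y\in U$ with $\dist_{D[U]}(x,y)>2\rho$. In $D[U]$, the vertices within distance $\rho$ from $x$ and the vertices within distance $\rho$ to $y$ form disjoint sets. Reversing all arcs if necessary, assume that the first set has size at most $|U|/2$.

Let $B_i$ be the set of vertices within distance $i$ from $x$ in $D[U]$. By the choice of $\rho$, some $i<\rho$ satisfies $|B_{i+1}\setminus B_i|\le\delta|B_i|$. Apply the induction hypothesis to $U_1:=B_i$ and $U_2:=U\setminus B_{i+1}$, obtaining $R_1$ and $R_2$. Put $R:=R_1\cup R_2\cup(B_{i+1}\setminus B_i)$. No arc goes from $U_1$ to $U_2$, so every strong component of $U\setminus R$ is a strong component of $U_1\setminus R_1$ or of $U_2\setminus R_2$. Since $|U_1|\le|U|/2$, we also have
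\[
|R|\le\delta|U_1|(1+\log|U_1|)+\delta|U_2|\log|U_2|\le\delta|U|\log|U|.
\]
This proves the claim.

Apply the claim to $V(D)$, then to the resulting set $R$, and so on. Each step multiplies the size by at most $n^{-\eps/2}$, so nothing is left after $\lfloor2/\eps\rfloor+1$ steps. We have partitioned $V(D)$ into at most that many classes, all of whose strong components $Y$ satisfy $\diam_D(Y)\le2\rho$. Lemma~\ref{lemma:basic} completes the proof.
\end{proof}

Using Lemma~\ref{lemma:carve} once for each scale would cost a factor that grows with $n$. The following lemma treats all scales at once with four colours. Bounds that depend on the rank of a point, rather than on the size of the whole space, appear in the work of Elkin, Filtser and Neiman~\cite{elkin} on prioritized metric embeddings.

\begin{lemma}\label{lemma:four}
Let $D$ be a digraph with a ranking $\iota$. Then $V(D)$ can be partitioned into four classes so that every strong component $Y$ of every class satisfies $\diam_D(Y)\le18\,\iota(Y)^8$.
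\end{lemma}
\begin{proof}
For $j\ge0$ put $s_j:=3^{4^j}$, so that $s_{j+1}=s_j^4$. A \emph{$j$-ball} is a set of the form
\[
\{x\in V(D):\dist_D(v,x)+\dist_D(x,v)\le s_j\},\qquad\text{where }\iota(v)\le s_j.
\]
There are at most $s_j$ such sets. A $j$-ball is a union of closed walks through $v$, so it induces a strongly connected subdigraph. The distance between any two of its vertices is at most $2s_j-1$.

Let $W_j$ be the union of the $j$-balls. Then $W_0\subseteq W_1\subseteq\cdots$, and $W_j$ contains all vertices of rank at most $s_j$. The \emph{levels} $Z_0:=W_0$ and $Z_j:=W_j\setminus W_{j-1}$, for $j\ge1$, therefore partition $V(D)$. We first observe:
\begin{equation}\label{eq:shortcut}
\text{if $D[W_j]$ contains a walk from $x$ to $y$, then $\dist_D(x,y)\le2s_j^2$.}
\end{equation}
To see this, choose a $j$-ball containing $x$ and take a shortest path to the last vertex of the walk in this ball. Then follow the next arc of the walk, if there is one, and repeat. No ball is used twice, and each contributes at most $2s_j$ arcs.

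Fix $j\ge2$, and write $W:=W_{j-2}$, $Z:=Z_j$ and $\sigma:=s_{j-2}$. Give the arcs of $D[W\cup Z]$ the weights
\[
w(x,y):=\begin{cases}
-1&\text{if }x\in W\text{ and }y\in Z,\\
+1&\text{if }x,y\in Z,\\
0&\text{if }y\in W.
\end{cases}
\]

We claim that no closed walk has negative weight. Suppose otherwise, and choose a closed walk of negative weight for which the number $a\ge1$ of steps of weight $-1$ is smallest. Suppose that two of these steps start in the same $(j-2)$-ball. Cut the walk at their starting vertices, and close up both pieces by paths inside the ball. These paths have weight zero, so one of the two new closed walks has negative weight. It has fewer than $a$ steps of weight $-1$, a contradiction. Hence $a\le\sigma$.

The walk consists of $a$ steps from $W$ to $Z$, another $a$ steps from $Z$ to $W$, fewer than $a$ steps within $Z$, and $a$ maximal subwalks within $W$. Shorten these subwalks using~\eqref{eq:shortcut}. We obtain a closed walk in $D$ of length at most $\sigma(2\sigma^2+3)$ through a vertex $z\in Z$ and a vertex of $W$. By the definition of $W$, some $v$ with $\iota(v)\le\sigma$ then satisfies
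\[
\dist_D(v,z)+\dist_D(z,v)\le2\sigma^3+4\sigma\le\sigma^4=s_{j-1},
\]
where we used $\sigma\ge3$. Thus $z\in W_{j-1}$, contrary to $z\in Z_j$. This proves the claim.

We may therefore define $\psi_j(y)$ as the minimum weight of a walk in $D[W\cup Z]$ that ends at $y$. This is an integer, and
\begin{equation}\label{eq:potential}
\psi_j(y)\le\psi_j(x)+w(x,y)\qquad\text{for every arc $(x,y)$ of $D[W\cup Z]$.}
\end{equation}
Let $\psi_0$ and $\psi_1$ be identically zero. Give each vertex $z\in Z_j$ the colour $(j\bmod2,\ \psi_j(z)\bmod2)$.

We show that every monochromatic cycle lies in a single level. Suppose that one does not, and let $Z_j$ be the highest level it meets. By the first coordinate of the colouring, $j\ge2$ and the cycle lies in $W_{j-2}\cup Z_j$. It contains an arc from $W_{j-2}$ to $Z_j$, along which $\psi_j$ strictly decreases by~\eqref{eq:potential}. So it also contains an arc along which $\psi_j$ strictly increases. By~\eqref{eq:potential}, this arc has both ends in $Z_j$, and the increase is exactly one. Its ends have different colours, a contradiction.

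Every arc within a strong component lies on a cycle in that component. Thus each strong component $Y$ of a colour class lies in one level $Z_j$, and $\diam_D(Y)\le2s_j^2$ by~\eqref{eq:shortcut}. If $j=0$, this bound is $18$. If $j\ge1$, then $Y\cap W_{j-1}=\emptyset$, so $\iota(Y)>s_{j-1}$ and $2s_j^2=2s_{j-1}^8\le2\,\iota(Y)^8$.
\end{proof}

A single application of Lemma~\ref{lemma:carve} now makes the exponent as small as we wish.

\begin{lemma}\label{lemma:key}
For every $\eps>0$ there is a $C\ge1$ such that every non-empty digraph $D$ with a ranking $\iota$ has a non-empty set $Y\subseteq V(D)$ with
\[
\dc(Y)\ge\dc(D)/C\qquad\text{and}\qquad\diam_D(Y)\le C\,\iota(Y)^{\eps}.
\]
\end{lemma}
\begin{proof}
Lemmas~\ref{lemma:basic} and~\ref{lemma:four} give a set $Y_0$ with $\dc(Y_0)\ge\dc(D)/4$ and $\diam_D(Y_0)\le18i^8$, where $i:=\iota(Y_0)$. Put
\[
Y_1:=\{y\in Y_0:\iota(y)\le i^{8/\eps}\}\qquad\text{and}\qquad Y_2:=Y_0\setminus Y_1.
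\]
If $\dc(Y_2)\ge\dc(D)/8$, take $Y:=Y_2$, for which $\diam_D(Y)\le18i^8\le18\,\iota(Y)^\eps$.

Otherwise $\dc(Y_1)\ge\dc(D)/8$. Since $|Y_1|\le i^{8/\eps}$, we can apply Lemma~\ref{lemma:carve} to $D[Y_1]$ with exponent $\eps^2/8$. For a constant $C'$ depending only on $\eps$, we get $Y\subseteq Y_1$ with $\dc(Y)\ge\dc(D)/(8C')$ and $\diam_D(Y)\le C'i^\eps\le C'\iota(Y)^\eps$.
\end{proof}

We are ready to prove the dichotomy, and with it the main result.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We first fix the constants. Put $m:=a(F)$ and $h:=a(H)$. Let $c:=4^{3m}(v(F)+m(s+1))$, as in Corollary~\ref{cor:flexible}. Choose $M\in\mathbb{N}$ such that
\begin{equation}\label{eq:M}
r^m\,(r+1)^K\,(s+1)^m\bigl(v(F)+m(r+s)\bigr)\le(r+1)^M\qquad\text{for all }r\in\mathbb{N}.
\end{equation}
Put $\eps:=1/(2KM)$, and let $C$ be given by Lemma~\ref{lemma:key}. For $i\in\mathbb{N}$ write $\ell_i:=\lceil5Ci^\eps\rceil$. Then $\ell_i\to\infty$ and $\ell_i^K\le(6C)^Ki^{1/(2M)}$. So there is an $i_0\in\mathbb{N}$ such that
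\begin{equation}\label{eq:i0}
\ell_i\ge K\quad\text{and}\quad v(H)+h(\ell_i^K+1)\le i^{1/M}\qquad\text{for all }i>i_0.
\end{equation}
Let $N\ge i_0+(4C)^{3h}c$, and let $D$ be a digraph with $\dc(D)\ge N$. We assume that (ii) fails and prove~(i).

A \emph{gadget of type $\lambda$} is an inclusion-minimal set $S\subseteq V(D)$ such that $D[S]$ is $(F,s)$-flexible at $\lambda$. It is covered by $(s+1)^m$ subdivisions of $F$, and so
\[
|S|\le(s+1)^m\bigl(v(F)+m(\|\lambda\|+s)\bigr).
\]
Choose gadgets $S_1,S_2,\ldots$ of types $\lambda_1,\lambda_2,\ldots$ greedily, for as long as possible: $S_p$ is disjoint from the earlier gadgets, and subject to this $\|\lambda_p\|$ is smallest. Then $\|\lambda_1\|\le\|\lambda_2\|\le\cdots$. Moreover, every gadget of type $\lambda$ meets some $S_p$, and the first such $p$ satisfies $\|\lambda_p\|\le\|\lambda\|$.

Define a ranking $\iota$ by numbering the vertices of $D$ consecutively from $1$, starting with $S_1$, continuing with $S_2$, and so on. The vertices in none of these sets come last. There are $r^m$ types $\lambda$ with $\|\lambda\|\le r$. Since (ii) fails, each of them occurs fewer than $(r+1)^K$ times among the $\lambda_p$. By~\eqref{eq:M}, the gadgets $S_p$ with $\|\lambda_p\|\le r$ have at most $(r+1)^M$ vertices in total, and these vertices come first in the ranking. Hence every gadget of type $\lambda$ has rank at most $(\|\lambda\|+1)^M$.

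By Corollary~\ref{cor:flexible}, a set $X$ with $\dc(X)\ge c$ contains a gadget, of type $\lambda$ say. It follows that $\iota(X)\le(\|\lambda\|+1)^M$, and that $D[X]$ contains a path on $\|\lambda\|+1$ vertices. Thus
\begin{equation}\label{eq:longpath}
\text{if $\dc(X)\ge c$, then $D[X]$ contains a path on at least $\iota(X)^{1/M}$ vertices.}
\end{equation}

Let $X_0$ be the set of vertices of rank greater than $i_0$, so that $\dc(X_0)\ge(4C)^{3h}c$. For $j=1,\ldots,3h$, apply Lemma~\ref{lemma:key} to $D[X_{j-1}]$ with the restriction of $\iota$, obtaining a set $Y_j$. Then apply Lemma~\ref{lemma:centre} to $Y_j\subseteq X_{j-1}$. This gives a set $X_j\subseteq Y_j$ that is $C\iota(Y_j)^\eps$-centred in $X_{j-1}$ and satisfies $\dc(X_j)\ge(4C)^{3h-j}c$.

Put $i:=\iota(X_{3h})>i_0$, $\rho:=Ci^\eps$ and $\ell:=\ell_i$. Since $X_{3h}\subseteq Y_j$, we have $\iota(Y_j)\le i$ for every $j$. So each $X_j$ is $\rho$-centred in $X_{j-1}$. By~\eqref{eq:i0} and~\eqref{eq:longpath}, we have $\ell\ge K$, and $D[X_{3h}]$ contains a path on $v(H)+h(\ell^K+1)$ vertices. Lemma~\ref{lemma:link} shows that $D$ is $(H,\ell^K)$-flexible at some $\lambda_0$ with $\|\lambda_0\|\le5\rho\le\ell$. Every $\lambda\colon A(H)\to\{\ell,\ldots,\ell^K\}$ satisfies $0\le\lambda-\lambda_0\le\ell^K$, so $D$ contains $H(\lambda)$. This is (i).
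\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ has no arcs, then $N=t\cdot v(F)$ suffices. Otherwise apply Theorem~\ref{thm:dichotomy} with $K:=\max\{2,s,t\}$ and with $H$ the disjoint union of $t$ copies of $F$. In outcome (i) we have $\ell+s\le2\ell\le\ell^K$, so the constant function $\lambda\equiv\ell$ is as required. In outcome (ii) there are at least $2^K\ge t$ disjoint subdigraphs that are $(F,s)$-flexible at the same $\lambda$, and we take $F(\lambda+\mu_i)$ from the $i$-th of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:unbalanced}}

A familiar way to raise the dichromatic number is to arrange copies of a digraph in a cycle and join consecutive copies completely. We use several chains of such copies, with rapidly increasing lengths. Widely separated lengths also underlie the constructions in~\cite{alon,steinercycles}.

\begin{proof}[Proof of Theorem~\ref{thm:unbalanced}]
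Put $m:=a(F)$. Call a copy of $F(\lambda)$ \emph{narrow} if $\max\lambda\le f(\min\lambda)$. By induction on $k$, we construct a digraph $D_k$ with $\dc(D_k)\ge k$ that has no narrow subdivision of $F$. Let $D_1$ be a single vertex.

Given $D_k$, take a set $U$ of $k+1$ vertices with no arcs between them. List the ordered pairs of distinct vertices of $U$ as $(x_1,y_1),(x_2,y_2),\ldots$. For each $i$ in turn, we add a set $T_i$ of new vertices, called a \emph{chain}, as follows. Put
\[
b_i:=|U|+v(D_k)+\sum_{j<i}|T_j|\qquad\text{and}\qquad h_i:=m\,f(b_i)+1.
\]
The chain $T_i$ consists of a sequence of $h_i$ disjoint copies of $D_k$. Add all arcs from $x_i$ to the first copy, from each copy to the next, and from the last copy to $y_i$. Let $D_{k+1}$ be the resulting digraph.

Suppose that $D_{k+1}$ has a $k$-colouring with no monochromatic cycle. Every copy of $D_k$ uses all $k$ colours, and two vertices of $U$ receive the same colour. Choosing a vertex of this colour from each copy in the two chains between them, we get a monochromatic cycle. Hence $\dc(D_{k+1})\ge k+1$.

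Now suppose that $D_{k+1}$ contains a narrow copy $S$ of $F(\lambda)$, and put $\ell:=\min\lambda$. Note that $S$ is strongly connected. By induction, it is not contained in any of the copies of $D_k$. As $U$ spans no arc, $S$ meets some chain. Let $i$ be the largest index such that $S$ meets $T_i$. The construction gives:
\begin{itemize}
\item[$(\ast\ast)$] A cycle that meets $T_i$ either lies in one copy of $D_k$, or passes through $x_i$, through all $h_i$ copies in $T_i$, and through $y_i$.
\end{itemize}
The digraph $S$ has an arc leaving one of the copies in $T_i$, and this arc lies on a cycle of $S$. By $(\ast\ast)$, $S$ has at least $h_i$ arcs. Therefore $m\,f(\ell)\ge h_i>m\,f(b_i)$, and so $\ell>b_i$.

By the choice of $i$, fewer than $b_i$ vertices of $S$ lie outside $T_i$. Every subdivision path has at least $\ell-1\ge b_i$ internal vertices, so it has an internal vertex in $T_i$. Every cycle of $S$ is a union of subdivision paths. It therefore meets $T_i$ and has more than $v(D_k)$ vertices. By $(\ast\ast)$, every cycle of $S$ contains both $x_i$ and $y_i$.

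If $x_i$ or $y_i$ were an internal vertex of the subdivision path of an arc $e$, then every cycle of $F$ would use $e$, contrary to our hypothesis. So $x_i$ and $y_i$ are both branch vertices. Take a subdivision path that starts at $y_i$. It has a vertex in $T_i$, and every arc entering $T_i$ starts at $x_i$. Hence the branch vertex $x_i$ is an internal vertex of this path. This contradiction completes the induction.
\end{proof}

\end{document}
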